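# Perfect Matching on Surfaces in Unambiguous Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perfect matching is known to be in unambiguous logspace (UL) for bipartite planar graphs, and in NL for bipartite graphs of bounded genus. We consider a graph, not necessarily bipartite, embedded on an orientable surface of genus $g$ so that $\tau$ vertices meet all faces of odd length. We show that a perfect matching can be found, or shown not to exist, unambiguously in $O((g+\tau+1)\log n)$ space. For bounded $g$ and $\tau$ this puts the problem in $\mathsf{UL}\cap\mathsf{coUL}$.

For bipartite graphs of any genus we also give an unambiguous decision algorithm that uses $O((g+1)\log n)$ space and runs in time polynomial in $n$, with an exponent independent of $g$.

## 1 Introduction

A nondeterministic machine is *unambiguous* if no input has two accepting computations. Reinhardt and Allender showed that nondeterministic logspace can be made unambiguous with polynomial advice [RA00]. Kallampally and Tewari removed the advice at the price of $O(\log^2 n)$ space while keeping the time polynomial [KT16]. Van Melkebeek and Prakriya lowered the space to $O(\log^{3/2}n)$ [vMP19].

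Perfect matching is the other standard application of the isolation technique behind these results, and less is known about its space complexity. Bipartite matching is now in NC [CGGRT26, KS26], and so is planar matching [AV20]. Membership in NC, however, is not known to give an algorithm, even a nondeterministic one, with polynomial time and polylogarithmic space together.

More is known for bipartite graphs on surfaces. The problem is in the counting class SPL for planar graphs [DKR10], for bounded genus [DKTV12] and for logarithmic genus [GST20]. The same holds for embeddings with polynomially many non-separating cycles [CGT26]. The work closest to ours is by Datta, Gopalan, Kulkarni and Tewari [DGKT12]. For bipartite graphs they prove a UL bound in the planar case, an NL bound for bounded genus, and an NC bound for polylogarithmic genus.

### 1.1 Main Result

Our inputs are connected simple graphs on $n\ge2$ vertices, given with an embedding on an orientable surface of genus $g$. A face is *odd* if its boundary walk has odd length. Let $\tau$ be the least number of vertices that together meet every odd face.

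**Theorem 1.** There is an unambiguous algorithm that uses $O((g+\tau+1)\log n)$ space and outputs a perfect matching of the input graph, or reports that none exists. In particular, for bounded $g$ and $\tau$, perfect matching is in $\mathsf{UL}\cap\mathsf{coUL}$.

Bipartite graphs have $\tau=0$, so this improves the bounded genus result of [DGKT12] from NL to UL. The theorem also covers graphs that are far from bipartite. For example, the Cartesian product of an odd cycle and a path is planar with $\tau\le2$. Such graphs have unbounded treewidth and unboundedly many disjoint odd cycles.

The algorithm of Theorem 1 takes time $n^{O(g+\tau+1)}$. For bipartite graphs we remove the genus from the exponent.

**Theorem 2.** There is an unambiguous algorithm that decides whether a bipartite input graph has a perfect matching, using $O((g+1)\log n)$ space and $n^{O(1)}$ time simultaneously.

Thus for logarithmic genus, bipartite matching lies in the class $\mathsf{poly\text{-}USPACE}(\log^2 n)$ of [KT16].

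Both theorems concern embedded graphs, and they fall short of the general problem. They give no new bound for NL or for matching in arbitrary graphs. They also do not give a UL bound for all planar graphs, where $\tau$ can be linear in $n$.

### 1.2 Duality and Min-uniqueness

Miller and Naor reduced bipartite planar matching to detecting a negative cycle in the dual graph [MN95]. On a surface, one must also choose $2g$ numbers describing the homology class of the solution [CEN12, DGKT12].

To work in the dual unambiguously we need it to be *min-unique*, meaning that minimum weight paths are unique. Our weights record the homology of a cycle and the number of vertices it encloses. Weights of this kind are known [TV12, DKTV12, EFL18], and we include a proof for completeness. We combine them with the double inductive counting of [RA00]. As in [KT16], the running time must not depend on the magnitude of the weights.

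### 1.3 Overview of the Proof

Adding $+1$ and $-1$ alternately around an even face leaves every vertex degree unchanged. We show that, up to such moves, a perfect matching is described by $O(g+\tau)$ polynomially bounded integers.

Once these integers are fixed, the remaining problem has two variables per inequality. It asks for an integer potential on the faces of the bipartite double cover that changes sign when the two sheets are exchanged. We solve it from distances in the dual of the cover. The integrality test adapts the one for unit two-variable inequalities [LM05], and the rounding step follows the 2-SAT argument of [APT79].

For Theorem 2 we replace the search over homology classes by the relaxation method for linear inequalities [Agm54, MS54]. Earlier work uses the ellipsoid method for this search [CEN12]. The relaxation method needs to store only a constant number of vectors of length $2g$.

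Section 2 fixes notation and records standard facts. Section 3 proves both theorems.

## 2 Preliminaries

An *unambiguous procedure* is a nondeterministic algorithm that, on every input, returns an answer along exactly one computation path and rejects along all others. A deterministic algorithm that calls unambiguous procedures is again an unambiguous procedure. Intermediate objects of polynomial size are never stored. We recompute their entries when needed, and nest such recomputations only to constant depth.

Undirected connectivity is in logspace [Rei08]. Hence so is the lexicographically first spanning forest of a graph, since an edge belongs to it exactly when earlier edges do not connect its ends. Paths and subtree sums in a forest are also computable in logspace.

**Embeddings.** An edge has two *darts* $d$ and $\bar d$, one for each direction. An embedding specifies a cyclic order of the darts leaving each vertex. Let $\operatorname{succ}(d)$ be the dart that follows $\bar d$ in this order. The *faces* are the cycles of $\operatorname{succ}$, and $F(d)$ is the face containing $d$. A connected graph with $n$ vertices, $m$ edges and $f$ faces satisfies
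$$n-m+f=2-2g.$$

The dual graph has a vertex for each face and, for each edge, an edge joining $F(d)$ and $F(\bar d)$. Deleting an edge whose darts lie in different faces merges these two faces, and preserves connectivity and genus. We may therefore delete all edges of a dual forest without changing either.

**Flows.** Let $H$ be a connected embedded graph with directed edges. For $x\in\mathbb R^{E(H)}$, let $\operatorname{div}x(v)$ be the sum of $x$ over edges leaving $v$ minus its sum over edges entering $v$. A *circulation* is a vector with zero divergence.

For an edge $e$, let $p(e)$ and $q(e)$ be the faces of its forward and backward darts. The *directed dual* $H^*$ has an arc from $p(e)$ to $q(e)$, and we regard $x(e)$ as the length of this arc. For a function $\varphi$ on faces, put
$$\partial\varphi(e)=\varphi(p(e))-\varphi(q(e)).$$
Since faces are closed walks, $\partial\varphi$ is a circulation.

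Call $\varphi$ *feasible* for $x$ if $x+\partial\varphi\ge0$. A feasible $\varphi$ exists exactly when $H^*$ has no directed cycle of negative length. In that case $\varphi(q)=\min_p\operatorname{dist}(p,q)$ is feasible, where $\operatorname{dist}(q,q)=0$.

We use the tree-cotree decomposition [Epp03]. Let $R$ be a spanning tree of the dual and $T$ a spanning tree of $H-R$. Exactly $2g$ edges $e_1,\dots,e_{2g}$ lie in neither. Let $z_i$ be the circulation supported on $T+e_i$ with $z_i(e_i)=1$. Its entries lie in $\{0,\pm1\}$. For a vector $b$ on the vertices with sum zero, let $x_b$ be the unique vector supported on $T$ with divergence $b$.

**Lemma 3.** If $\operatorname{div}x=b$, then $x=x_b+\sum_ih_iz_i+\partial\varphi$ for some $\varphi$ and some $h$ with $\|h\|_\infty\le f\|x\|_\infty$.

*Proof.* Since $R$ is a dual tree, we can choose $\varphi$ with $\partial\varphi=x$ on $R$. Any two values of $\varphi$ differ by at most $(f-1)\|x\|_\infty$. Set $h_i=x(e_i)-\partial\varphi(e_i)$. Then $x-\partial\varphi-x_b-\sum_ih_iz_i$ is a circulation supported on the tree $T$, so it is zero. ∎

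We also need the following form of Gale's theorem. We write $b(S)=\sum_{v\in S}b(v)$.

**Theorem 4** ([Gal57])**.** Let $b$ be an integer vector on the vertices of a directed graph, with sum zero. There is an integer vector $x\ge0$ with $\operatorname{div}x=b$ if and only if $b(S)\ge0$ for every vertex set $S$ that no edge enters.

## 3 Unambiguous Algorithms for Matching

Both algorithms use the following subroutine.

**Lemma 5.** Let $H$ be a connected directed graph with $m\ge1$ edges and no loops, embedded with genus $g$. Let $x$ assign an integer of at most $L$ bits to each edge. There is an unambiguous procedure that runs in time polynomial in $m+L$ and space $O((g+1)\log(m+1)+L)$, and behaves as follows.

1. If $H^*$ has a negative cycle, it reports this and returns $(z_1(C),\dots,z_{2g}(C))$ for some simple negative cycle $C$. Here $z_i(C)$ is the sum of $z_i$ over the arcs of $C$.
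2. Otherwise it returns $\operatorname{dist}(p,q)$ for any requested pair of faces.

Section 3.1 proves Theorem 1 and Section 3.2 proves Theorem 2. Lemma 5 is proved in Section 3.3.

### 3.1 Finding a perfect matching

Let $b:V\to\{0,1\}$. A *$b$-matching* is an integer vector $x\ge0$ on the edges that satisfies the *degree equations*
$$\sum_{e\ni v}x(e)=b(v)\qquad(v\in V).$$
Such a vector is the indicator of a matching that covers exactly the vertices with $b(v)=1$.

**Theorem 6.** For a connected graph embedded with genus $g$ and $t$ odd faces, an unambiguous procedure finds a $b$-matching, or reports that none exists, in $O((g+t+1)\log n)$ space.

*Proof of Theorem 1 from Theorem 6.* Try vertex sets in order of increasing size until a set $U$ meeting all odd faces is found. This takes $O((\tau+1)\log n)$ space.

Among the edges incident with $U$, take a maximal dual forest and delete it. The resulting graph $G'$ is connected and has genus $g$. For each $u\in U$, all faces incident with $u$ have been merged into one. Merging two faces adds their lengths and subtracts two, so every odd face of $G'$ contains an odd face of $G$. Hence $G'$ has at most $\tau$ odd faces.

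Now enumerate the matchings $M_0$ of $G$ that cover $U$ and all of whose edges meet $U$. Each has at most $\tau$ edges. Set $b=0$ on the vertices covered by $M_0$ and $b=1$ elsewhere. A $b$-matching uses no edge incident with $U$. Therefore $M_0$ extends to a perfect matching of $G$ exactly when $G'$ has a $b$-matching. Apply Theorem 6 for each $M_0$, and output the first perfect matching obtained. ∎

For the rest of this subsection, $G$ is the graph of Theorem 6, with $m$ edges and $f$ faces.

Call the odd faces *roots*. If there are none, take the first face as the only root. Choose a spanning forest $R_0$ of the dual with exactly one root in each tree. It can be computed as a spanning tree of the dual with the roots identified. Choose a spanning tree $T_0$ of $G-R_0$ and a vertex $v_0$. The set $X$ of remaining edges has size
$$k=m-(f-\max(t,1))-(n-1)=2g-1+\max(t,1).$$

For $h\in\mathbb Z^X$, let $x^h$ be the vector that is zero on $R_0$, equals $h$ on $X$, and satisfies the degree equations at all vertices other than $v_0$. This vector is unique. Root $T_0$ at $v_0$, and let $e$ join $v$ to its parent. Then
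$$x^h(e)=\sum_{u}(-1)^{\operatorname{dist}_{T_0}(u,v)}\Big(b(u)-\sum_{e'\in X,\ e'\ni u}h(e')\Big),$$
where $u$ ranges over the subtree of $v$. Call $h$ *admissible* if $x^h$ also satisfies the degree equation at $v_0$.

An integer function $y$ on darts is *alternating* if $y(\operatorname{succ}(d))=-y(d)$ for all $d$. For an edge $e$ with darts $d,\bar d$, put $\hat y(e)=y(d)+y(\bar d)$. The map $\operatorname{succ}$ is a bijection from the darts entering a vertex to the darts leaving it. So adding $\hat y$ preserves the degree equations.

> **Algorithm 1: find a $b$-matching.**
>
> 1. For each admissible $h\in\mathbb Z^X$ with $\|h\|_\infty\le2f+1$, in lexicographic order:
>    - use Lemma 8 to look for an alternating $y$ with $x^h+\hat y\ge0$;
>    - if one is found, output $x^h+\hat y$ and stop.
> 2. Report that there is no $b$-matching.

*Proof of Theorem 6.* Any vector that Algorithm 1 outputs is a $b$-matching. If a $b$-matching exists, then Lemmas 7 and 8 below show that the algorithm outputs one.

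The vector $h$ occupies $O(k\log n)$ bits. The entries of $x^h$ are polynomially bounded and computable from $h$ in logspace. Lemma 8 therefore gives the space bound. All steps outside the calls to that lemma are deterministic, so the algorithm is unambiguous. ∎

**Lemma 7.** Every $b$-matching $x$ equals $x^h+\hat y$ for some alternating $y$ and some admissible $h$ with $\|h\|_\infty\le2f+1$.

*Proof.* Set $y=0$ on the darts of the root faces, and proceed outward along $R_0$. Let $F$ be a non-root face and let $e$ be the edge joining it to its parent, with $d$ in $F$ and $\bar d$ in the parent. Set $y(d)=x(e)-y(\bar d)$ and extend $y$ alternately around $F$. This is possible because $F$ is even.

The magnitude of $y$ grows by at most one from a parent to a child, so $|y|\le f$ everywhere. The vector $x-\hat y$ vanishes on $R_0$ and satisfies all degree equations. It therefore equals $x^h$, where $h$ is its restriction to $X$. Its entries have magnitude at most $2f+1$. ∎

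**Lemma 8.** Given a polynomially bounded integer vector $x$ on the edges of $G$, an unambiguous procedure finds an alternating $y$ with $x+\hat y\ge0$, or reports that none exists, in $O((g+t+1)\log n)$ space.

*Proof.* **The double cover.** Let $H$ have vertex set $V\times\{0,1\}$. For each dart $d$ of $G$ from $u$ to $v$, it has an edge $e_d$ directed from $(u,0)$ to $(v,1)$. The darts of $H$ are the pairs $(d,i)$, where $(d,i)$ goes from $(u,i)$ to $(v,1-i)$. Give $(v,i)$ the cyclic order of $v$. Then
$$\operatorname{succ}(d,i)=(\operatorname{succ}(d),1-i).$$

An even face of $G$ lifts to two faces and an odd face lifts to one, so $H$ has $2f-t$ faces. If $G$ is bipartite, then $H$ consists of two copies of $G$. Otherwise $H$ is connected, and by Euler's formula its genus is $2g-1+t/2$. In either case Lemma 5 applies to each component within our space bound. Distances between different components are infinite.

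The map $(d,i)\mapsto(d,1-i)$ commutes with $\operatorname{succ}$, so it induces an involution $p\mapsto p'$ on the faces of $H$. Call a function $\varphi$ on these faces *antisymmetric* if $\varphi(p')=-\varphi(p)$. The formula
$$\varphi(F(d,i))=(-1)^iy(d)$$
is a bijection between alternating functions $y$ and integer antisymmetric functions $\varphi$.

The dual arc of $e_d$ goes from $F(d,0)$ to $F(\bar d,1)$, so $\partial\varphi(e_d)=y(d)+y(\bar d)$. Give this arc length $x(e)$, where $e$ is the edge of $G$ containing $d$. Our task is then to find an integer, antisymmetric, feasible $\varphi$.

If the arc of $e_d$ goes from $p$ to $q$, then the arc of $e_{\bar d}$ goes from $q'$ to $p'$ and has the same length. We call it the *mirror* arc.

**A half-integral solution.** If $H^*$ has a negative cycle, report that there is no solution. Otherwise put
$$\varphi_0(q)=\min_p\operatorname{dist}(p,q),\qquad \psi(q)=\varphi_0(q)-\varphi_0(q').$$
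The function $\psi$ is integer and antisymmetric. Define the *slack* of an arc $p\to q$ of length $\ell$ to be
$$s=2\ell+\psi(p)-\psi(q).$$
Adding the feasibility inequalities of $\varphi_0$ for the arc and its mirror gives $s\ge0$. An arc and its mirror have the same slack.

Let $Z(p)$ be the set of faces reachable from $p$ along arcs of slack zero, including $p$ itself. Summing slacks along a path shows that
$$q\in Z(p)\iff 2\operatorname{dist}(p,q)=\psi(q)-\psi(p).\tag{1}$$

**Claim 9.** An integer, antisymmetric, feasible $\varphi$ exists if and only if $Z(p)\ne Z(p')$ for every $p$ with $\psi(p)$ odd.

*Proof.* Suppose that $Z(p)=Z(p')$. By (1), $\operatorname{dist}(p,p')=-\psi(p)$ and $\operatorname{dist}(p',p)=\psi(p)$. Every antisymmetric feasible $\varphi$ then satisfies
$$-2\varphi(p)\le-\psi(p)\qquad\text{and}\qquad 2\varphi(p)\le\psi(p).$$
So $2\varphi(p)=\psi(p)$. If $\psi(p)$ is odd, $\varphi$ cannot be integer.

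Conversely, suppose that the condition holds. Order sets of faces lexicographically by their characteristic vectors. This total order extends inclusion. Define
$$\sigma(p)=\begin{cases}0&\text{if }\psi(p)\text{ is even},\\ +1&\text{if }\psi(p)\text{ is odd and }Z(p)>Z(p'),\\ -1&\text{if }\psi(p)\text{ is odd and }Z(p)<Z(p').\end{cases}$$
Then $\varphi=(\psi+\sigma)/2$ is integer and antisymmetric. It is feasible provided that $\sigma(q)-\sigma(p)\le s$ for every arc $p\to q$ of slack $s$. There are three cases.

- If $s\ge2$, the inequality is immediate.
- If $s=1$, exactly one of $\psi(p),\psi(q)$ is odd, so $|\sigma(q)-\sigma(p)|=1$.
- If $s=0$, the two values have the same parity. It is enough to show that $\sigma(q)=1$ implies $\sigma(p)=1$. The arc and its mirror give $Z(p)\supseteq Z(q)$ and $Z(q')\supseteq Z(p')$. Hence $Z(p)\ge Z(q)>Z(q')\ge Z(p')$, as required. ∎

The values of $\psi$ are computed by distance queries. By (1), so is membership in $Z(p)$, and two such sets can be compared one face at a time. Thus we can test the condition of Claim 9, and compute any value of $\varphi$, in logspace with calls to Lemma 5. This proves Lemma 8. ∎

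### 3.2 Achieving polynomial time

We prove a statement about flows that contains Theorem 2.

**Theorem 10.** Let $H$ be a connected directed graph with $m\ge1$ edges and no loops, embedded with genus $g$. Let $b$ be an integer vector on its vertices, and let $\beta=\sum_v|b(v)|$. An unambiguous procedure decides whether some integer vector $x\ge0$ has $\operatorname{div}x=b$. It runs in time $(m+\beta+1)^{O(1)}$ and space $O((g+1)\log(m+\beta+1))$.

To obtain Theorem 2, direct all edges from one colour class to the other. Set $b=1$ on the first class and $b=-1$ on the second. The solutions are then exactly the perfect matchings.

> **Algorithm 2: decide whether a flow exists.**
>
> 1. If $\sum_vb(v)\ne0$, return *false*.
> 2. Set $Q=(m+1)m^3$, $I=m(Qf\beta)^2$ and $u=0\in\mathbb Z^{2g}$.
> 3. Repeat $I+1$ times:
>    - apply Lemma 5 to the lengths $\ell(e)=Qx_b(e)+\sum_iu_iz_i(e)+m^3$;
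>    - if there is no negative cycle, return *true*;
>    - otherwise add the returned vector $a=(z_i(C))_i$ to $u$.
> 4. Return *false*.

*Proof of Theorem 10.* Suppose that the algorithm returns *true*. Then $\ell/Q+\partial\varphi\ge0$ for some real $\varphi$. The vector
$$x=x_b+\sum_i(u_i/Q)z_i+\partial\varphi$$
has divergence $b$, and each of its entries is at least $-1/(m+1)$.

If no edge enters a set $S$, then $b(S)$ is the sum of $x$ over the edges leaving $S$. Hence $b(S)>-1$, and so $b(S)\ge0$ by integrality. By Theorem 4 a solution exists.

Now suppose that a solution $x^*$ exists. After cancelling flow around directed cycles, we may assume that $\|x^*\|_\infty\le\beta$. By Lemma 3,
$$x^*=x_b+\sum_ih_iz_i+\partial\varphi\qquad\text{with }\|h\|_\infty\le f\beta.$$
Put $u^*=Qh$. Since $2g\le m$, we have $\|u^*\|_2^2\le I$.

Consider a round that finds a negative cycle $C$ and returns $a$. The sum of $\partial\varphi$ around $C$ is zero and $x^*\ge0$, so
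$$Qx_b(C)+\langle u^*,a\rangle\ge0.$$
On the other hand, $\ell(C)<0$ gives
$$Qx_b(C)+\langle u,a\rangle<-m^3.$$
Thus $\langle u^*-u,a\rangle>m^3$. Since $C$ is simple, $|a_i|\le m$ for all $i$, and so $\|a\|_2^2\le m^3$. It follows that
$$\|u^*-(u+a)\|_2^2<\|u^*-u\|_2^2-m^3.$$
The squared distance starts at no more than $I$ and cannot become negative. Hence one of the $I+1$ rounds finds no negative cycle, and the algorithm returns *true*.

On every input, each coordinate of $u$ has magnitude at most $m(I+1)$. So $u$ fits in the stated space, and the lengths have $O(\log(m+\beta+1))$ bits. There are polynomially many rounds, each making one call to Lemma 5. ∎

### 3.3 Computing distances in the dual

Let $H$ be as in Lemma 5, with $n$ vertices and $f$ faces. Consider a simple cycle in the undirected graph underlying $H^*$, allowing loops and cycles of length two. Fix a direction of traversal. The *signed vector* $\lambda$ of the cycle is $+1$ on arcs traversed forward, $-1$ on arcs traversed backward, and zero elsewhere.

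Let $b_0$ equal $1-n$ at one fixed vertex and $1$ at every other vertex. Put $K=mn+1$ and
$$w=x_{b_0}+\sum_{i=1}^{2g}K^iz_i.$$
The entries of $x_{b_0}$ have magnitude less than $n$, so $\|w\|_\infty\le K^{2g+1}$.

**Lemma 11.** For the signed vector $\lambda$ of every simple cycle, $\langle\lambda,w\rangle\ne0$.

*Proof.* The integers $\langle\lambda,x_{b_0}\rangle$ and $\langle\lambda,z_i\rangle$ all have magnitude less than $K$. It therefore suffices to show that one of them is nonzero. Assume that $\langle\lambda,z_i\rangle=0$ for all $i$.

The vectors orthogonal to every $\partial\varphi$ are exactly the circulations of $H^*$, and $\lambda$ is one of them. By Lemma 3 with $b=0$, it follows that $\lambda$ is orthogonal to every circulation of $H$. Hence there is a nonconstant function $\pi$ on the vertices of $H$ with $\lambda(u\to v)=\pi(u)-\pi(v)$.

Let $S$ be the set on which $\pi$ is maximum, and put $\lambda_S(u\to v)=\mathbf 1_S(u)-\mathbf 1_S(v)$. This vector is nonzero because $H$ is connected, and its support lies in that of $\lambda$. It is orthogonal to all circulations of $H$, so it is a circulation of $H^*$. A circulation supported on a simple cycle is a multiple of its signed vector. Therefore $\lambda=\pm\lambda_S$, and
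$$\langle\lambda,x_{b_0}\rangle=\pm b_0(S).$$
This is nonzero, since $S$ is a nonempty proper subset of the vertices. ∎

*Proof of Lemma 5.* Put $B=mK^{2g+1}+1$ and define the *weight* of an arc by
$$W(e)=2B\big((f+1)x(e)+1\big)+w(e).$$
These weights have $O((g+1)\log(m+1)+L)$ bits. A signed sum of $w$ over distinct arcs has magnitude less than $B$, and a simple path or cycle has at most $f$ arcs. This gives three properties.

- **(a)** A simple directed cycle has negative weight if its length is negative, and positive weight otherwise.
- **(b)** Of two simple paths with different lengths, the shorter has smaller weight.
- **(c)** For the signed vector $\lambda$ of a simple cycle, $\langle\lambda,W\rangle\ne0$. Indeed it is congruent to $\langle\lambda,w\rangle$ modulo $2B$, and Lemma 11 applies.

Number the faces $1,\dots,f$. A *$j$-walk* is a directed walk in $H^*$ between two distinct faces, all of whose inner vertices lie in $\{1,\dots,j\}$. Call $j$ *safe* if every directed cycle within $\{1,\dots,j\}$ has positive weight. Clearly $0$ is safe.

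**Claim 12.** If $j$ is safe and there is a $j$-walk from $p$ to $q$, then there is a unique one of minimum weight, and it is a simple path.

*Proof.* If a vertex repeats on a $j$-walk, at least one occurrence is inner, since $p\ne q$. The closed subwalk between the two occurrences thus lies within $\{1,\dots,j\}$, and removing it lowers the weight. So the minimum is attained, and only by simple paths.

Suppose that $P$ and $P'$ both attain it and are different. Let $r$ be the vertex at which they first take different arcs. Let $s$ be the first vertex of $P$ after $r$ that lies on $P'$. Since the paths are simple and agree up to $r$, the vertex $s$ also comes after $r$ on $P'$.

The two segments from $r$ to $s$ form a simple undirected cycle. Replacing either segment by the other gives a $j$-walk, so by minimality the segments have equal weight. This contradicts (c). ∎

For safe $j$, let $d_j(p,q)$ be the minimum weight of a $j$-walk from $p$ to $q$, or $\infty$ if there is none. Let $c_j$ be the number of ordered pairs of distinct faces for which $d_j$ is finite. Let $D_j$ be the sum of these finite values.

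> **Algorithm 3: query the pair $(p,q)$, given $j$, $c_j$ and $D_j$.**
>
> 1. Set $\mathit{count}=\mathit{sum}=0$.
> 2. For each ordered pair of distinct faces, either skip it or guess, arc by arc, a $j$-walk for it with fewer than $f$ arcs. Reject if the guess fails. After a successful guess, increment $\mathit{count}$ and add the weight of the walk to $\mathit{sum}$.
> 3. While guessing the walk for $(p,q)$, record its weight, its length, and the sum of each $z_i$ along it.
> 4. Reject unless $\mathit{count}=c_j$ and $\mathit{sum}=D_j$. Return the recorded values, or $\infty$ if $(p,q)$ was skipped.

The count is correct only if a walk was guessed for every pair that has one. The sum is then correct only if every guessed walk has minimum weight. By Claim 12, exactly one computation passes both tests.

We now compute $(c_j,D_j)$ by induction on $j$. A $0$-walk is a single arc, so $(c_0,D_0)$ can be computed deterministically. Suppose that $j<f$ is safe and that $(c_j,D_j)$ is known.

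First examine each loop at $j+1$. Then, for each arc $e$ from a face $q\le j$ to $j+1$, use Algorithm 3 to evaluate $d_j(j+1,q)+W(e)$. When finite, this is the weight of a simple cycle.

If any of these weights is negative, then by (a) we have found a simple cycle $C$ of negative length. We return the sums $z_i(C)$ for the first such cycle. For a loop they are read off directly. Otherwise they are the values recorded by Algorithm 3 plus $z_i(e)$.

If none is negative, then $j+1$ is safe. Indeed, a simple cycle within $\{1,\dots,j+1\}$ that passes through $j+1$ is either a loop or a $j$-walk followed by one of the examined arcs. By (a) it cannot have weight zero. Consequently
$$d_{j+1}(p,q)=\min\{d_j(p,q),\ d_j(p,j+1)+d_j(j+1,q)\},$$
where the second term is omitted if $j+1\in\{p,q\}$. Evaluating this for all pairs gives $(c_{j+1},D_{j+1})$, and we discard $(c_j,D_j)$.

If we reach $j=f$, then by (a) there is no cycle of negative length. By (b), the length that Algorithm 3 returns for $(p,q)$ is $\operatorname{dist}(p,q)$.

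At any time we store a constant number of weights and counters, and a constant number of vectors of $2g$ integers of magnitude at most $m+1$. There are polynomially many calls to Algorithm 3, each taking polynomial time. This proves Lemma 5. ∎

Theorem 10 also applies to capacitated networks.

**Corollary 13.** Consider a connected network of size $n$ with polynomially bounded nonnegative integer capacities, embedded with genus $g$. The value of a maximum $s$–$t$ flow can be computed unambiguously in polynomial time and $O((g+1)\log n)$ space.

*Proof.* To test an integer value $\nu$, start with $b(s)=\nu$, $b(t)=-\nu$ and $b=0$ elsewhere. Replace each edge $u\to v$ of capacity $c$ by a new vertex $r$ and two edges $u\to r$ and $v\to r$. Set $b(r)=-c$ and add $c$ to $b(v)$.

This only subdivides edges, so the genus is unchanged. The two new edges carry the flow on $u\to v$ and its unused capacity, respectively. Apply Theorem 10 to each of the polynomially many possible values of $\nu$. ∎
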